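\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\din}{\partial^{\mathrm{in}}}
\newcommand{\dout}{\partial^{\mathrm{out}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Df}{Definition}[section]

\title{$N$-expansive flows on three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every closed orientable three-manifold carries a smooth nonsingular $4$-expansive flow. Such flows exist in every homotopy class of nonsingular vector fields, and they persist under $C^5$ perturbations. Hence Paternain's obstruction to expansive flows does not extend to $N$-expansive or to measure-expansive flows. On the three-sphere we describe an example, made of an attractor, a repeller and one saddle orbit, that is $4$-expansive and not $3$-expansive.
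\end{abstract}

\section{Introduction}

Expansive flows were defined by Bowen and Walters \cite{BW}. In such a flow, two orbits cannot stay close for all time, even if they are run at different speeds. The standard examples are Anosov flows and suspensions of pseudo-Anosov maps.

In dimension three this property restricts the topology of the manifold. Inaba and Matsumoto \cite{IM} and Paternain \cite{Pa} showed that the stable and unstable sets of an expansive flow form singular foliations, and Paternain deduced that the fundamental group has exponential growth. So there is no expansive flow on $S^3$, on a lens space, on $S^1\times S^2$ or on $\mathbb T^3$. Artigue \cite{Ar1} found flows on $S^3$ that are expansive in the weaker sense of Komuro, but they have equilibria.

A different weakening, due to Morales \cite{Mo} in discrete time, allows up to $N$ orbits to stay together. Artigue, Cordeiro and Pac\'\i fico \cite{ACP} studied it for flows. They showed that an $N$-expansive flow on a closed manifold has no equilibria and that closed surfaces carry no such flows. Their examples are suspensions. Carrasco-Olivera and Morales \cite{CM} introduced the still larger class of measure-expansive flows. One is led to ask which three-manifolds carry flows in these classes. To our knowledge, no example was known on a three-manifold excluded by Paternain's theorem.

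Here we answer this question for orientable manifolds: all of them do.

We now fix the terminology. Let $Y$ be a nonsingular $C^1$ vector field on a closed Riemannian manifold $M$, and let $Y^t$ be its flow. For $p\in M$ and $\delta>0$, let $\Gamma_\delta(p)$ be the set of points $q$ for which there is a continuous $h\colon\R\to\R$ with $h(0)=0$ and
\[
\dist(Y^t(p),Y^{h(t)}(q))\le\delta\qquad\text{for all }t\in\R .
\]

\begin{Df}[Compare \cite{ACP}]
The field $Y$ is \emph{$N$-expansive} if for every $\epsilon>0$ there is $\delta>0$ such that each set $\Gamma_\delta(p)$ is covered by $N$ orbit segments of the form $Y^{[-\epsilon,\epsilon]}(q)$.
\end{Df}

\begin{Df}[See \cite{CM}]
The field $Y$ is \emph{measure-expansive} if for every Borel measure $\mu$ that vanishes on orbits there is $\delta>0$ such that every set $\Gamma_\delta(p)$ is $\mu$-null.
\end{Df}

The case $N=1$ is the expansiveness of Bowen and Walters. The definition in \cite{ACP} asks for the same covering of certain subsets of the sets $\Gamma_\delta(p)$, so it follows from ours. Every $N$-expansive field is measure-expansive. We prove two theorems.

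\begin{maintheorem}\label{A}
Let $M$ be a closed connected orientable three-manifold. Every nonsingular vector field on $M$ is homotopic, through nonsingular fields, to a smooth field $X$ such that all fields in a $C^5$ neighborhood of $X$ are $4$-expansive.
\end{maintheorem}

Since real analytic fields are dense, we obtain:

\begin{Cor}
Every closed orientable three-manifold carries a real analytic flow that is $4$-expansive, and hence measure-expansive.
\end{Cor}

\begin{maintheorem}\label{B}
There is a smooth nonsingular field on $S^3$ that is $4$-expansive and not $3$-expansive. All its limit sets lie in the union of a hyperbolic attracting set, a hyperbolic repelling set and one periodic orbit of saddle type.
\end{maintheorem}

We do not know whether $S^3$ carries a $2$-expansive or a $3$-expansive flow.

Several ingredients are known. Franks and Williams \cite{FW} built flows by gluing a derived-from-Anosov attractor to a repeller. For surface maps, such a gluing with tangencies of finite order gives $N$-expansiveness; this is due to Artigue, Pac\'\i fico and Vieitez \cite{APV}, and in robust form to Artigue \cite{Ar2}. Lai, Medvedev, Yu and Zhuzhoma \cite{LMYZ} showed that every closed orientable three-manifold has a nonsingular flow whose nonwandering set is an expanding attractor together with finitely many repelling periodic orbits. Those repelling orbits prevent $N$-expansiveness. We replace a neighborhood of each of them by a solid torus that contains a hyperbolic repeller and a saddle orbit. An orbit passing near the saddle may meet one quadratic tangency on the way in and another on the way out, which accounts for the number four.

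Section \ref{s-comp} reduces $N$-expansiveness to counting points on transversals and proves the counting lemma that we need. Section \ref{s-blocks} constructs the pieces of the flow. In Section \ref{s-four} we show that a generic gluing of these pieces is robustly $4$-expansive. Section \ref{s-homotopy} computes the homotopy class and proves Theorem \ref{A}, and Section \ref{s-B} treats the example on the sphere.

\section{Companion orbits and stable arcs}\label{s-comp}

Fix a smooth nonsingular field $X$ on a closed three-manifold $M$. For $p\in M$, let $\Sigma_p$ be the image under $\exp_p$ of a disc of small fixed radius in $X(p)^\perp$. Let $Y$ be $C^1$ close to $X$. If $q$ is close to $p$, there is a unique small time $\tau(p,q)$ with $Y^{\tau(p,q)}(q)\in\Sigma_p$. It is continuous in $(p,q)$, and $|\tau(p,q)|\le K\dist(p,q)$ for a uniform constant $K$.

\begin{Df}
A point $q\in\Sigma_p$ is a \emph{$\delta$-companion} of $p$ if there is a continuous $h\colon\R\to\R$ with $h(0)=0$ such that, for all $t$, the point $Y^{h(t)}(q)$ lies in $\Sigma_{Y^t(p)}$ at distance at most $\delta$ from $Y^t(p)$.
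\end{Df}

The point $p$ counts as one of its own companions. For small $\delta$ the map $q\mapsto Y^{h(t)}(q)$ is the holonomy along the orbit of $p$. So distinct companions of $p$ give distinct companions of $Y^t(p)$. If $p$ lies on a closed surface transverse to $X$, its companions slide along the flow to distinct points of that surface, at distance $O(\delta)$ from $p$. We call these points their \emph{traces}.

\begin{Lem}\label{l-comp}
The field $Y$ is $N$-expansive if and only if, for some $\delta>0$, every point has at most $N$ $\delta$-companions.
\end{Lem}

\begin{proof}
A short orbit segment meets $\Sigma_p$ at most once, so the condition is necessary. Conversely, let $q\in\Gamma_{\delta'}(p)$, with time change $h$. Put $q'=Y^{\tau(p,q)}(q)$ and
\[
h'(t)=h(t)+\tau\big(Y^t(p),Y^{h(t)}(q)\big)-\tau(p,q).
\]
If $\delta'$ is small enough, $h'$ shows that $q'$ is a $\delta$-companion of $p$. Moreover $q\in Y^{[-K\delta',K\delta']}(q')$.
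\end{proof}

\begin{Df}
A \emph{block} is a compact three-manifold $B$ with a smooth nonsingular field transverse to $\partial B$, whose maximal invariant set is hyperbolic with one-dimensional stable and unstable bundles.
\end{Df}

If the forward orbit of $p\in\partial B$ stays in $B$, then the local weak stable manifold of $p$ meets $\partial B$ in a smooth arc through $p$. We call it the \emph{stable arc} of $p$. Unstable arcs are defined by reversing time. We use the stable manifold theorem in the following form.

\begin{Lem}\label{l-stable}
Let $B\subset M$ be a block for $X$. Let $Y_j\to X$ in $C^5$ and $\delta_j\to0$.
\begin{enumerate}
\item For large $j$, a point whose whole $Y_j$-orbit lies in $B$ is its only $\delta_j$-companion.
\item Suppose that $p_j\to p$ in $\partial B$ and that the forward $Y_j$-orbit of $p_j$ lies in $B$. Then the forward $X$-orbit of $p$ lies in $B$. For large $j$, the traces of the $\delta_j$-companions of $p_j$ lie on an arc $\gamma_j\subset\partial B$, and these arcs converge in $C^4$ to the stable arc of $p$.
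\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Lambda$ be the maximal invariant set of $X$ in $B$. In item 2, the first assertion follows by taking limits. By compactness there is $t_0$ such that, for large $j$ and all $t\ge t_0$, the point $Y_j^t(p_j)$ lies in a prescribed small neighborhood of $\Lambda$. Fix a large $L$, and consider the holonomies between the discs $\Sigma$ at the times $t_0+kL$, $k\ge0$. They form a uniformly hyperbolic sequence of local diffeomorphisms, with $C^5$ bounds independent of $j$ and $k$.

By the Hadamard--Perron theorem \cite[Section 6.2]{KH}, the points whose forward images all stay in a small fixed box form a graph of uniform size, with uniform $C^5$ bounds. This graph contains the images of the companions. A limit of points of these graphs has the same property for $X$ and $p$. So the graphs converge uniformly to the graph associated with $X$ and $p$, and by the $C^5$ bounds they converge in $C^4$. Carry them back to $\partial B$ by holonomy; this takes a bounded time.

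In item 1 the whole orbit is near $\Lambda$. We obtain a two-sided hyperbolic sequence, for which only the origin stays in the box.
\end{proof}

\subsection{Counting intersections}

Suppose that two smooth arcs in a surface meet at a point, and write the first as $\{u=0\}$ with $du\ne0$. The \emph{multiplicity} of the intersection is the order of vanishing of $u$ along the second arc. Rolle's theorem gives:

\begin{Lem}\label{l-rolle}
Suppose that arcs $\alpha_j,\beta_j$ converge in $C^4$ to smooth arcs that meet at $p$ with multiplicity at most four. Then $\alpha_j\cap\beta_j$ cannot contain five distinct points that all tend to $p$.
\end{Lem}

We also need a version in two variables.

\begin{Lem}\label{l-count}
Let $F(a,b)=(F_1(a),F_2(b))$, where $F_1$ and $F_2$ are smooth and vanish at $0$ to order one or two. Suppose that $F^j\to F$ in $C^4$ near the origin of $\R^2$. Then $F^j$ cannot have five distinct zeros that all tend to the origin.
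\end{Lem}

\begin{proof}
Suppose that $z_0^j,\dots,z_4^j$ are such zeros. Let $\mathcal P$ be the space of polynomials in $(a,b)$ of degree at most four. Those that vanish at the five points form a subspace $I_j$ of codimension five. After passing to a subsequence, $I_j$ converges to a subspace $I$ of codimension five.

For a $C^4$ function $f$, its Kergin polynomial is
\[
K_jf(z)=\sum_{k=0}^4\int_{\Delta_k}D^kf\Big(\sum_{i=0}^kt_iz_i^j\Big)(z-z_0^j,\dots,z-z_{k-1}^j)\,dt ,
\]
where $\Delta_k$ is the standard simplex, with total mass $1/k!$. It belongs to $\mathcal P$ and agrees with $f$ at the five points \cite{Ke,MM}. The formula shows that if $f_j\to f$ in $C^4$, then $K_jf_j$ converges to the Taylor polynomial of degree four of $f$ at the origin.

Near $0$ we can write $a^2=\rho(a)F_1(a)$ with $\rho$ smooth. Let $\mu$ be a monomial of degree at most two. The functions $f_j=\mu\rho F_1^j$ vanish at the five points and converge in $C^4$ to $\mu a^2$. Since $K_jf_j\in I_j$, we get $\mu a^2\in I$. In the same way $\mu b^2\in I$. Hence $1,a,b,ab$ span $\mathcal P/I$, which has dimension five. This is a contradiction.
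\end{proof}

\section{Attracting blocks and saddle blocks}\label{s-blocks}

An exit component of the boundary of one block may be glued to an entrance component of another by any diffeomorphism. The collars given by the flows define a smooth structure on the union, and the two fields join to a smooth field. All our gluings are of this kind.

\subsection{Blocks derived from pseudo-Anosov maps}

We recall the derived-from-Anosov construction (compare \cite{FW,LMYZ}), since we need its stable foliation to be smooth.

Let $\psi$ be an orientation preserving pseudo-Anosov map of a closed oriented surface $S$, with dilatation $\lambda$. We allow marked points with one prong, and also linear Anosov maps of the torus. Let $P$ be a nonempty finite invariant set containing all singular and marked points. Off $P$ there are flat coordinates $(u,v)$, defined up to sign and translation, in which $\psi(u,v)=(\lambda u,v/\lambda)$.

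On the mapping torus $(S\times\R)/\big((z,t+\log\lambda)\sim(\psi(z),t)\big)$, put $x=e^tu$ and $y=e^{-t}v$. The metric $dx^2+dy^2$ on the fibers is well defined. Let $r$ be the distance, within a fiber, to the closed orbits through $P$. For small $r_0$ the set $\{r\le4r_0\}$ is a disjoint union of solid tori. In them we center the coordinates at the core. Then $r^2=x^2+y^2$, and the field $y\,\partial_y$ is well defined.

Choose a smooth nonincreasing function $\chi$ with $\chi=2$ on $[0,2r_0]$, with $\chi=0$ on $[3r_0,\infty)$, and with $\chi'(r_1)<0$ at the point $r_1$ where $\chi=1$. Let $A=\{r\ge r_0\}$, and let $X$ be the sum of the suspension field and $\chi(r)\,y\,\partial_y$. The manifold $A$ and the field $X$ are smooth, and $X$ is positively transverse to the fibers. We call $A$ the \emph{attracting block} of $(\psi,P)$.

\begin{Lem}\label{l-DA}
The manifold $A$ is a block, and $X$ points inward along $\partial A$. The stable arcs of the points of $\partial A$ are arcs of leaves of a smooth nonsingular foliation $\cS$ of $\partial A$.
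\end{Lem}

\begin{proof}
In the solid tori we have $\dot x=x$ and $\dot y=(\chi-1)y$. Therefore
\[
r\dot r=x^2+(\chi(r)-1)y^2 .
\]
So $X$ points inward along $\partial A$. The backward orbit of a point leaves $A$ if $r<r_1$, and also if $r=r_1$ and $x\neq0$. Hence the maximal invariant set $\Lambda$ lies in $\{r>r_1\}\cup\{r=r_1,\ x=0\}$.

The linearized flow preserves the tangent planes of the fibers. In the frame $(\partial_x,\partial_y)$ it has the form $\dot\xi=\xi$, $\dot\zeta=\omega\xi+\nu\zeta$, where $\omega$ is bounded and
\[
\nu=\chi(r)-1+\chi'(r)\,y^2/r .
\]
Outside the solid tori, $\nu=-1$. By the inclusion above, $\nu<0$ on $\Lambda$. So $\nu$ is bounded above by a negative constant near $\Lambda$. Thus the $y$-direction is invariant and uniformly contracted, and the quotient is uniformly expanded. It follows that $\Lambda$ is hyperbolic.

The planes spanned by $X$ and $\partial_y$ are tangent to the weak stable foliation of the original suspension. This foliation is smooth and nonsingular on $A$, and it is transverse to $\partial A$ because $X$ is. Let $\cS$ be its trace on $\partial A$. Every forward orbit tends to $\Lambda$, where the $y$-direction is contracted. So the short arcs of leaves of $\cS$ are the stable arcs.
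\end{proof}

Take $\psi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ on the torus and $P=\{0\}$. It is well known that $A$ is then the exterior of the figure-eight knot in $S^3$. We denote by $E$ this block with its field reversed. The field points outward along $\partial E$, and the unstable arcs form a smooth foliation $\cU$ of $\partial E$.

\subsection{The saddle block}

The next block is a round handle attachment \cite{As}. It is one of the pieces that occur in nonsingular Morse--Smale flows \cite{Mor}. Let
\[
H=\{(\theta,x,y)\in(\R/\Z)\times\R^2:\ |x^2-y^2|\le1,\ |xy|\le1\},
\qquad X=\partial_\theta+x\,\partial_x-y\,\partial_y .
\]
The circle $\sigma=\{x=y=0\}$ is a saddle orbit. Orbits enter $H$ through the two annuli $\{x^2-y^2=-1\}$ and leave through the two annuli $\{x^2-y^2=1\}$. The four lateral annuli $\{|xy|=1\}$ are unions of orbit segments.

In an oriented torus $T$, take an essential simple closed curve $m$ and a closed disc $D$ disjoint from $m$. Put $c=\partial D$. Identify the two exit annuli of $H$ with disjoint neighborhoods $A_m$ of $m$ and $A_c$ of $c$, sending their cores to $m$ and $c$. We require both identifications to carry the boundary orientation of $H$ to the orientation of $T$.

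Let $T_0$ be the closure of $T\setminus(A_m\cup A_c)$. Glue $T_0\times[0,1]$ to $H$ along the lateral annuli, matching intervals with orbit segments. Extend $X$ to a smooth nonsingular field tangent to the intervals. The result is an orientable block $W$, with maximal invariant set $\sigma$ and exit boundary $\dout W=T$.

The unstable manifold of $\sigma$ meets $\dout W$ in $C^u=m\cup c$. Its stable manifold meets the entrance boundary $\din W$ in a pair of circles $C^s$. All other orbits cross $W$, and they define a diffeomorphism
\[
\Theta\colon\din W\setminus C^s\to\dout W\setminus C^u .
\]

\begin{Lem}\label{l-W}
The manifold $W$ is an interior connected sum $V\#V'$ of two solid tori. Here $\partial V=\dout W$, $\partial V'=\din W$, and $m$ is a meridian of $V$.
\end{Lem}

\begin{proof}
Topologically, $W$ is $T\times[0,1]$ with $H\cong A_c\times[0,1]$ attached by its two ends to $A_c\times\{1\}$ and $A_m\times\{1\}$. Put $D^+=D\cup A_c$. The set
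\[
B=H\cup\big(D^+\times[\tfrac12,1]\big)
\]
is a ball, and the closure of $W\setminus B$ is again homeomorphic to $T\times[0,1]$. These two pieces meet in the annulus $A_m\times\{1\}$ and in the disc $(D^+\times\{\frac12\})\cup(\partial D^+\times[\frac12,1])$, which is disjoint from the annulus.

Gluing along the annulus attaches a $2$-handle along $m$. This gives a solid torus $V$ with meridian $m$, minus an open ball. Gluing along the disc then identifies two disjoint discs of the boundary sphere, which amounts to attaching a $1$-handle to that sphere. Since $W$ is orientable, the result is the connected sum of $V$ with a solid torus.
\end{proof}

Choose a diffeomorphism $\partial V'\to\partial E$ for which $V'\cup E=S^3$, and use it to glue $E$ to $\din W$. We obtain
\begin{equation}\label{e-U}
U=W\cup E\cong V\#S^3\cong V .
\end{equation}
Thus $U$ is a solid torus, and its field points outward along $\partial U=\dout W$.

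\section{Four-expansiveness}\label{s-four}

Let $A$ be an attracting block. Glue a copy of $U$ to each component of $\partial A$, by any diffeomorphism. We obtain a closed manifold $M$ with a smooth nonsingular field $X$. In each copy of $W$ we regard $\cU$ as a foliation of $\din W$ and $\cS$ as a foliation of $\dout W$.

\begin{Df}
The gluing is in \emph{general position} if, in each copy of $W$:
\begin{itemize}
\item[(G1)] the leaves of $\cS$ meet $C^u$, and the leaves of $\cU$ meet $C^s$, with multiplicity at most two;
\item[(G2)] the leaves of $\cU$ meet the leaves of $\Theta^*\cS$ with multiplicity at most three.
\end{itemize}
\end{Df}

\begin{Lem}\label{l-generic}
General position can be achieved by arbitrarily $C^\infty$ small changes of the gluing maps.
\end{Lem}

\begin{proof}
Let $g\colon\dout W\to\partial A$ be a gluing map, and let $s$ be a local submersion defining $\cS$. The first half of (G1) fails at $q$ if $q\in C^u$ and the first two derivatives of $s\circ g$ along $C^u$ vanish at $q$. This defines a submanifold of codimension three in the space of $2$-jets. The source has dimension two, so by Thom's transversality theorem a generic $g$ avoids it. Fix such a $g$. This fixes $\Theta^*\cS$.

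Now let $g'\colon\din W\to\partial E$ be the other gluing map, and let $u$ define $\cU$ locally. The second half of (G1) is treated as above. Condition (G2) fails at a point if the first three derivatives of $u\circ g'$ along the leaf of $\Theta^*\cS$ vanish there. This is a condition of codimension three on $3$-jets. So a generic $g'$ satisfies both requirements.
\end{proof}

These changes can be realized on the same manifold, by small perturbations of $X$ in flow collars of the tori. In particular they do not affect the homotopy class of $X$.

\subsection{Long passages near the saddle}

Put $\eta=1/10$, and let $Q=[-\eta,\eta]^2$ be a square in the section $\{\theta=0\}$ of $H$. The return map of $X$ on $Q$ is $(x,y)\mapsto(ex,y/e)$. If $Y_j\to X$ in $C^5$, the return maps of $Y_j$ are
\[
\Pi_j(x,y)=\big(ex+f_j(x,y),\ y/e+g_j(x,y)\big),\qquad f_j,g_j\to0\ \text{in }C^5(Q).
\]
We describe their long orbit segments by Shilnikov's cross coordinates \cite{Sh}.

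\begin{Lem}\label{l-cross}
Let $n_j\to\infty$. For large $j$ and every $(a,b)\in Q$, there is exactly one $\Pi_j$-orbit segment $z_k=(x_k,y_k)$, $0\le k\le n_j$, contained in $Q$ with $y_0=a$ and $x_{n_j}=b$. Denote its first and last points by $z_j^-(a,b)$ and $z_j^+(a,b)$. Then
\[
z_j^-(a,b)\to(0,a),\qquad z_j^+(a,b)\to(b,0)
\]
in $C^4$ on compact subsets of the interior of $Q$.
\end{Lem}

\begin{proof}
Write $n=n_j$. The required segments are the fixed points of the map $(z_k)\mapsto(z_k')$ given by $x'_n=b$, $y_0'=a$ and
\[
x_k'=\big(x_{k+1}-f_j(z_k)\big)/e,\qquad y'_{k+1}=y_k/e+g_j(z_k)\qquad(0\le k<n).
\]
For large $j$ this map sends $Q^{n+1}$ into itself and is a $\frac12$-contraction in the supremum norm. So it has a unique fixed point.

Each output coordinate depends on at most three input coordinates. Hence the derivatives of the map up to order five are bounded in the supremum norm, independently of $n$ and $j$. By implicit differentiation, the fixed point is a $C^5$ function of $(a,b)$ with uniform bounds. Its distance from the sequence $(e^{k-n}b,e^{-k}a)$ is at most $2\max(\|f_j\|_{C^0},\|g_j\|_{C^0})$. This gives uniform convergence, and the $C^5$ bounds give $C^4$ convergence.
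\end{proof}

\subsection{Bounding the number of companions}

\begin{Prop}\label{p-four}
If the gluing is in general position, then every field in a $C^5$ neighborhood of $X$ is $4$-expansive.
\end{Prop}

\begin{proof}
Suppose not. By Lemma \ref{l-comp} there are $Y_j\to X$ in $C^5$, numbers $\delta_j\to0$, and $Y_j$-orbits whose points have five distinct $\delta_j$-companions.

For large $j$, the field $Y_j$ crosses the gluing tori in the same direction as $X$: from $E$ to $W$ and from $W$ to $A$. By item 1 of Lemma \ref{l-stable}, the chosen orbit is not contained in a single block. After passing to a subsequence, all the chosen orbits meet the boundary of the same copy of $W$, and one of the following three cases holds.

\medskip
\emph{Case 1: the orbits meet only one component of $\partial W$.} Suppose that they meet $\din W$, at points $p_j\to p$. The backward orbit of $p_j$ lies in $E$ and its forward orbit lies in $W$. Apply Lemma \ref{l-stable} to $W$, and to $E$ with time reversed. We find that $p\in C^s$ and that the five traces lie in the intersection of two arcs. These arcs converge in $C^4$ to an arc of $C^s$ and to an arc of a leaf of $\cU$. This contradicts (G1) and Lemma \ref{l-rolle}. The argument for $\dout W$ is symmetric.

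\medskip
In the other two cases the orbits enter $W$ at points $p_j\to p$ and leave it at points $q_j\to q$. By Lemma \ref{l-stable}, the five traces near $p_j$ lie on arcs $\alpha_j$ that converge in $C^4$ to an arc $\alpha$ of the leaf of $\cU$ through $p$. The five traces near $q_j$ lie on arcs $\beta_j$ that converge in $C^4$ to an arc $\beta$ of the leaf of $\cS$ through $q$.

\medskip
\emph{Case 2: the times spent in $W$ are bounded.} Then $q=\Theta(p)$. Near $p$, the transition maps $\Theta_j$ of $Y_j$ converge to $\Theta$ in $C^5$. The five traces near $p_j$ lie in $\alpha_j\cap\Theta_j^{-1}(\beta_j)$. This contradicts (G2) and Lemma \ref{l-rolle}.

\medskip
\emph{Case 3: the times spent in $W$ tend to infinity.} Then $p\in C^s$ and $q\in C^u$. In $Q$, choose a point $(0,a_0)$ on the forward $X$-orbit of $p$ and a point $(b_0,0)$ on the backward $X$-orbit of $q$, with $|a_0|,|b_0|<\eta/2$. Let $\kappa^-$ be the holonomy of $X$ from a neighborhood of $(0,a_0)$ back to $\din W$. Let $\kappa^+$ be the holonomy from a neighborhood of $(b_0,0)$ to $\dout W$. The corresponding holonomies $\kappa_j^\pm$ of $Y_j$ converge to $\kappa^\pm$ in $C^5$.

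For large $j$, a $Y_j$-orbit can leave the solid torus $\{|x|,|y|\le\eta/2\}$ only through $\{|x|=\eta/2\}$. After that, $|x|$ increases until the orbit reaches $\dout W$. Therefore the chosen orbit stays in this solid torus between $(\kappa_j^-)^{-1}(p_j)$ and $(\kappa_j^+)^{-1}(q_j)$. In this interval it makes $n_j\to\infty$ returns to $Q$. Its five companions give five distinct $\Pi_j$-orbit segments in $Q$, of the same length $n_j$. By Lemma \ref{l-cross} these segments have five distinct parameters $(a,b)$. All five tend to $(a_0,b_0)$.

Writing the arcs as graphs, choose functions $u_j$ vanishing on $\alpha_j$ and $s_j$ vanishing on $\beta_j$ that converge in $C^4$ to smooth submersions $u$ and $s$, which vanish on $\alpha$ and $\beta$ respectively. The five parameters are zeros of
\[
F^j(a,b)=\Big(u_j\circ\kappa_j^-\big(z_j^-(a,b)\big),\ s_j\circ\kappa_j^+\big(z_j^+(a,b)\big)\Big).
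\]
By Lemma \ref{l-cross}, near $(a_0,b_0)$ these maps converge in $C^4$ to
\begin{equation}\label{e-F}
F(a,b)=\big(u\circ\kappa^-(0,a),\ s\circ\kappa^+(b,0)\big).
\end{equation}
Now $a\mapsto\kappa^-(0,a)$ and $b\mapsto\kappa^+(b,0)$ are regular parametrizations of arcs of $C^s$ and $C^u$. By (G1), the two components of $F$ vanish to order one or two at $a_0$ and $b_0$. This contradicts Lemma \ref{l-count}.
\end{proof}

\section{Homotopy classes}\label{s-homotopy}

In this section we prove Theorem \ref{A}. All homotopies are through nonsingular fields.

Let $Y$ be a nonsingular field on a connected oriented three-manifold, and let $n\in\pi_3(S^2)=\Z$. Make $Y$ constant in a ball of an oriented chart, and replace it there by a map of class $n$ that is constant on the boundary of the ball. We denote the result by $Y\#n$. Its homotopy class does not depend on the choices, and $(Y\#n)\#n'$ is homotopic to $Y\#(n+n')$.

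A diffeomorphism $R$ that reverses orientation carries $Y\#n$ to $(R_*Y)\#(-n)$. Indeed, a reflection of the source changes the sign of the Hopf invariant, while a reflection of $S^2$ preserves it.

On $V=D^2\times S^1$ we use polar coordinates $(\rho,\phi)$ on $D^2$ and the coordinate $\theta$ on $S^1$. Put $Z=\partial_\theta+\rho\,\partial_\rho$. We call a nonsingular field on $V$ \emph{outward} if it points outward along $\partial V$. The outward vectors at a boundary point form a convex set. Hence an outward field can be deformed to take any prescribed outward boundary values. For the same reason, a homotopy of outward fields whose ends agree on $\partial V$ can be made constant on $\partial V$.

\begin{Lem}\label{l-class}
There are an integer $n$ and two diffeomorphisms $U\to V$ that carry the field of $U$ to fields homotopic, through outward fields, to $Z\#n$ and to $Z\#(-n)$ respectively.
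\end{Lem}

\begin{proof}
For an outward field $Y$, the oriented plane bundle $TV/\R Y$ is identified along $\partial V$ with $T\partial V$. There it has the section $\partial_\phi$. Let $\eu(Y)$ be its Euler number relative to this section, evaluated on the generator of $H_2(V,\partial V)$ given by a meridian disc. On that disc $TV/\R Z\cong TD^2$, so $\eu(Z)=\pm1$.

Identify $U$ with $V$ by \eqref{e-U}, and let $X$ be its field. The annulus $\{y=0\}\subset H$ has boundary $m\cup c$. Since $m$ is a meridian and $c$ bounds a disc in $\partial V$, this annulus represents a generator of $H_2(V,\partial V)$. Over it, $\partial_x$ is a nowhere zero section of $TV/\R X$. On the boundary circles $x=\pm1$ we have $\partial_x\equiv\mp\partial_\theta$ modulo $X$, in the coordinates of $H$. So there this section is tangent to $m$ and to $c$. Relative to a constant field on the torus, the tangent to $m$ has winding number $0$, and the tangent to $c$ has winding number $\pm1$. Hence $\eu(X)=\pm1$.

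The reflection of the factor $S^1$ of $V$ changes the sign of $\eu$. So we may choose the identification so that $\eu(X)=\eu(Z)$. Deform $X$ to agree with $Z$ on $\partial V$. The primary obstruction to a homotopy between them, relative to $\partial V$, lies in $H^2(V,\partial V)\cong\Z$. Twice this obstruction is, up to sign, the difference of the relative Euler classes. So it vanishes, and $X$ is homotopic to $Z\#n$ for some $n$.

A reflection of the factor $D^2$ preserves $Z$ and reverses the orientation of $V$. Composing with it gives the second diffeomorphism.
\end{proof}

We use three results on open books of a closed connected oriented three-manifold.
\begin{itemize}
\item Every homotopy class of cooriented plane fields contains a positive contact structure (Lutz and Martinet; see \cite[Chapter 4]{Ge}).
\item Every positive cooriented contact structure is supported by an open book, and also by its positive stabilizations \cite{Gi}. In particular, after an isotopy, it has a Reeb field that is positively tangent to the binding and positively transverse to the pages.
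\item Every open book can be positively stabilized so that its binding is connected and its monodromy is freely isotopic to a pseudo-Anosov map \cite[Theorem 1.1]{CH}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{A}]
Orient $M$. By these results, there is an open book with connected binding $K$ and pseudo-Anosov monodromy such that the given field is homotopic to a field $X_0$ that is positively tangent to $K$ and positively transverse to the pages.

Collapse the boundary of a page to a marked point. The monodromy then determines a pseudo-Anosov map $\psi$ of a closed surface. Let $P$ consist of the marked point and the singular points. Add a regular periodic orbit if necessary, so that $P$ has an even number $2k$ of orbits. Let $A$ be the attracting block of $(\psi,P)$.

A surface bundle over the circle is determined by the isotopy class of its monodromy. So we can write
\[
M=A\cup V_1\cup\dots\cup V_{2k},
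\]
where the fibers of $A$ are its intersections with the pages. Here $V_1$ is a tubular neighborhood of $K$, and the other $V_i$ are tubular neighborhoods of closed curves transverse to the pages. Choose oriented coordinates $V_i\cong D^2\times S^1$ as follows. In $V_1$ the pages are the level sets of $\phi$, and $\partial_\theta$ orients $K$. In the other $V_i$ the pages are unions of level sets of $\theta$, and $\partial_\theta$ is positively transverse to them.

Extend the field of $A$ to a field $X_1$ on $M$. Use $Z+\partial_\phi$ in $V_1$ and $Z$ in the other $V_i$, and interpolate convexly near their boundaries. Then $X_1$ is positively tangent to $K$ and positively transverse to the pages, so the linear homotopy from $X_0$ to $X_1$ is nonsingular. In each $V_i$, the field $X_1$ equals $\partial_\theta$ on the core and has positive radial component off the core. So the linear homotopy from $X_1|_{V_i}$ to $Z$ is through outward fields.

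Now replace the field in each $V_i$ by that of $U$. Use the first diffeomorphism of Lemma \ref{l-class} for $i\le k$ and the second for $i>k$, adjusted by isotopies to match the flow collars. The resulting field is homotopic to $X_1\#(kn-kn)$, hence to $X_1$, and hence to the given field. It has the form studied in Section \ref{s-four}. By Lemma \ref{l-generic} it can be perturbed to a field $X$ whose gluing is in general position. Proposition \ref{p-four} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s-B}

Let $A$ be the attracting block on the exterior of the figure-eight knot. Glue the solid torus $U$ to it so that $m$ becomes the meridian of the knot. The result is $S^3=A\cup W\cup E$. Put the gluing in general position, and let $X$ be the resulting field. Every limit set lies in the maximal invariant set of one of the three blocks, and $X$ is $4$-expansive by Proposition \ref{p-four}. It remains to prove the following.

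\begin{Prop}
The field $X$ is not $3$-expansive.
\end{Prop}

\begin{proof}
The circle $c$ bounds the disc $D$. By the Poincar\'e--Hopf theorem it is tangent to $\cS$ at some point $q$. The backward flow carries the disc $D\cap T_0$ to a disc in $\din W$, which is bounded by a boundary circle of an entrance annulus of $H$. So one component of $C^s$ also bounds a disc, and it is tangent to $\cU$ at some point $p$. By (G1) both tangencies have multiplicity two.

Take $a_0$, $b_0$ and $\kappa^\pm$ as in Case 3 of Proposition \ref{p-four}. Let $u$ and $s$ be submersions near $p$ and $q$ whose level sets are the local leaves of $\cU$ and $\cS$. Consider the orbit segments $(e^{k-n}b,e^{-k}a)$, $0\le k\le n$, of the return map, and the maps
\[
F^n(a,b)=\big(u\circ\kappa^-(e^{-n}b,a),\ s\circ\kappa^+(b,e^{-n}a)\big).
\]
These maps converge in $C^1$ to the map $F$ of \eqref{e-F}. The two components of $F$ now have nondegenerate critical points at $a_0$ and $b_0$. So every neighborhood of $(a_0,b_0)$ contains four regular points of $F$ with the same image. For large $n$ it therefore contains four distinct points with the same image under $F^n$.

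The four corresponding orbits enter $W$ through one short unstable arc and leave it through one short stable arc. In between, their $x$-coordinates differ by at most the differences of the parameters $b$, and their $y$-coordinates by at most the differences of the parameters $a$, apart from two passages of bounded duration. Taking the neighborhood small, we find for every $\delta>0$ a point with four distinct $\delta$-companions. By Lemma \ref{l-comp}, $X$ is not $3$-expansive.
\end{proof}

\end{document}
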